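\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hp}{H^{\mathrm{pol}}}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Or}{\mathcal O}
\newcommand{\Int}{{\textstyle\int}}

\title{Polygraphic homology of a category through free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guetta and Maltsiniotis that the
homology of a small category with coefficients in a local system agrees with
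its polygraphic homology. The proof uses no model structure, Gray tensor
product or homotopy colimit, and it applies to every presheaf of abelian
groups. It consists in showing directly that a polygraphic resolution unfolds
into a free resolution of the constant functor $\Z$. The same ingredients give
the computation of polygraphic homology for simplicial sets and its invariance
under folk equivalences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

M\'etayer~\cite{Me03} defined the polygraphic homology of a strict
$\infty$-category by replacing it with a free one, called a polygraphic
resolution, and linearizing the result. One can also take the homology of the
Street nerve. The two theories differ in general. They agree for monoids, by a
theorem of Lafont and M\'etayer~\cite{LM}, and for small categories, by a
theorem of Guetta~\cite{Gu21}. Guetta and Maltsiniotis~\cite{GM} introduced
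coefficients in polygraphic homology, constructed a comparison morphism, and
proved that it is invertible for any local system on a small category. The aim
of this article is to prove their theorem by elementary means.

Let $X$ be a small category. A \emph{weak local system} on $X$ is a functor
$M:X^\circ\to\Ab$; it is a \emph{local system} if it inverts all arrows. The
groups $H_n(X,M)$ are computed by the complex $C(NX,M)$ of chains on the nerve.
The groups $\Hp_n(X,M)$ are computed by a complex $C(P,M)$ generated by the
cells of a polygraphic resolution $P\to X$. We prove the following
(Theorem~\ref{thm:main}).

\begin{introthm}\label{A}
For every small category $X$, every weak local system $M$ on $X$ and every
polygraphic resolution $P\to X$, the comparison morphism $C(NX,M)\to C(P,M)$ is
a homotopy equivalence of complexes. In particular,
$H_n(X,M)\to\Hp_n(X,M)$ is an isomorphism for all $n\geq0$.
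\end{introthm}

For local systems, the last assertion is \cite[th\'eor\`eme~3]{GM}. Weak local
systems are excluded from that statement, and we shall see that the restriction
is unnecessary.

The proof in \cite{GM} computes homotopy colimits for the folk and Thomason
model structures. It needs to know that $C(-,M)$ is a left Quillen functor,
which is derived from the compatibility of the Gray tensor product with the folk
structure~\cite{AL} and from a description of the generating trivial
cofibrations. It also needs a cofibrancy theorem of~\cite{Gu21}, which rests on
the combinatorial study of discrete Conduch\'e $\infty$-functors in~\cite{Gu20}.

Here we remove the coefficients first. Write $L$ for abelianization and put
$P/a=P\times_XX/a$. Then $C(P,M)$ is the tensor product of $M$ with the complex
of functors $a\mapsto L(P/a)$, and it suffices to show that this complex is a
free resolution of $\Z$. Freeness follows from the universal property of $P$,
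applied to a wreath product. Exactness follows from the next statement
(Theorem~\ref{thm:acyclic}), where an $\infty$-category is called contractible if
it is nonempty and any two parallel cells are joined by a cell.

\begin{introthm}\label{B}
Let $P$ be a polygraph with an object $y$ such that $P(a,y)$ is contractible for
every object $a$. Then $L(P)$ is a resolution of $\Z$.
\end{introthm}

To prove it, we construct the lax slice over $y$ by a recursion in which all the
axioms of an $\infty$-category reduce to one exchange identity and one
associativity identity. The naturality of the construction then turns every
cocycle into a coboundary. No formula for the composition of higher cones or
cylinders is needed.

Several of these ideas have a history. The plan of unfolding a polygraphic
resolution into a free resolution is that of Lafont and M\'etayer~\cite{LM} for
monoids. Guiraud and Malbos~\cite{GuMa} obtain free resolutions from resolutions
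of a category whose cells of dimension at least $2$ are invertible; see also
\cite[Theorem~23.3.3]{Poly}. The freeness of $P/a$ is
\cite[Proposition~6]{LM} for monoids and a consequence of the main theorem
of~\cite{Gu20} in general. The existence of the right adjoint that we use to prove
it is an instance of the exponentiability mentioned, without proof, in the
introduction of~\cite{Gu20}. The cases of Theorem~\ref{B} that we need are known
consequences of the lifting of oplax transformations~\cite{Me03,LM,Gu21}. The
Grothendieck construction of Section~\ref{sec:acyclic} is due to
Warren~\cite{Wa}; Buckley and Garner~\cite{BG} apply it to representable modules
to obtain lax slices. Our recursion for it uses the view of $\infty$-categories
as a terminal coalgebra for enrichment~\cite{CL}. Our contribution is to give
short direct proofs of freeness and exactness, using none of these results, and
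to reduce the statements with coefficients to them.

The other two theorems of the introduction of \cite{GM} follow with little more
work (Corollary~\ref{cor:others}). Below, $c_\infty$ is the left adjoint of the
Street nerve.

\begin{introthm}\label{C}
\emph{(a)} Folk equivalences are polygraphic equivalences.

\emph{(b)} For a weak local system $M$ on a simplicial set $S$, there are natural
isomorphisms $H_n(S,M)\simeq\Hp_n(c_\infty S,M)$. A simplicial map $f$ is a weak
equivalence if and only if $c_\infty f$ is a polygraphic equivalence.
\end{introthm}

\subsection*{Plan of the article}
Section~\ref{sec:rem} recalls the definitions. Section~\ref{sec:unfold} proves
freeness and Section~\ref{sec:acyclic} proves Theorem~\ref{B}.
Section~\ref{sec:simp} treats simplicial sets, which enter the definition of the
comparison morphism. Theorem~\ref{A} is proved in Section~\ref{sec:main}.
Section~\ref{sec:folk} proves Theorem~\ref{C}; it is the only section in which a
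model structure appears, and Theorem~\ref{A} does not depend on it.

\section{Reminders on strict \texorpdfstring{$\infty$}{infinity}-categories and
their chain complexes}\label{sec:rem}

\begin{paragr}
All $\infty$-categories are small and strict, and $\infty$-functors are strict.
We write $s_ix$ and $t_ix$ for the $i$-source and $i$-target of a cell $x$, and
$x'*_ix$ for the composite defined when $s_ix'=t_ix$. In formulas, a cell also
stands for its iterated units. The $n$-skeleton $Y_{\leq n}$ of $Y$ is obtained by
discarding the nontrivial cells of dimension greater than $n$, and
$Y_{\leq-1}=\varnothing$. The terminal $\infty$-category is denoted by $e$. Sets
and categories are regarded as $\infty$-categories. The inclusion of categories
has a left adjoint $c_1$, the \emph{fundamental category}.

An $\infty$-category $Y$ is the same thing as a category enriched in
$\infty$-categories for the cartesian product. The $k$-cells of $Y(a,b)$ are the
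$(k+1)$-cells of $Y$ with $0$-source $a$ and $0$-target $b$.
\end{paragr}

\begin{paragr}\label{par:pol}
An $\infty$-category $P$ is a \emph{polygraph} with \emph{basis}
$B=(B_n)_{n\geq0}$ if each $P_{\leq n}$ is obtained from $P_{\leq n-1}$ by freely
adjoining the set of $n$-cells $B_n$. This means that an $\infty$-functor
$P_{\leq n}\to Z$ amounts to an $\infty$-functor $f:P_{\leq n-1}\to Z$ together
with an $n$-cell $f(s_{n-1}b)\to f(t_{n-1}b)$ of $Z$ for each $b\in B_n$ (an
arbitrary object if $n=0$).

An $\infty$-functor $q:E\to Y$ is a \emph{trivial fibration} if it satisfies the
following conditions for all $n\geq1$:
\begin{itemize}
\item[$(T_0)$] $q$ is surjective on objects;
\item[$(T_n)$] if $x,x'$ are parallel $(n-1)$-cells of $E$, every $n$-cell
$qx\to qx'$ is the image of an $n$-cell $x\to x'$.
\end{itemize}
Any two objects count as parallel. For $n\geq0$, condition $(T_{n+1})$ for $q$ is
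condition $(T_n)$ for all the $\infty$-functors $E(a,b)\to Y(qa,qb)$. Trivial
fibrations are stable under base change. Any $\infty$-functor from a polygraph to
$Y$ lifts along a trivial fibration $E\to Y$, by induction on the skeleta.

We call $Y$ \emph{contractible} if $Y\to e$ is a trivial fibration; all the
$Y(a,b)$ are then contractible. A \emph{polygraphic resolution} of $Y$ is a
trivial fibration $P\to Y$ with $P$ a polygraph. One is obtained by adjoining,
dimension by dimension, a generator for each instance of $(T_n)$.
\end{paragr}

\begin{paragr}\label{par:complex}
We recall the definitions of \cite[\S3]{GM}. A \emph{weak local system} on $Y$ is
a functor $M:c_1(Y)^\circ\to\Ab$. We use the same letter for its inverse images.
A cell $x$ of positive dimension gives a map $x^*:M_{t_0x}\to M_{s_0x}$, the image
under $M$ of the class of $t_1x$. The group $C_n(Y,M)$ is generated by the symbols
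$(x,m)$, with $x$ an $n$-cell and $m\in M_{t_0x}$. These are additive in $m$ and
subject to the relations
\[
(x'*_ix,m)=\begin{cases}
(x',m)+(x,x'^*m)&\text{if }0=i<n,\\
(x',m)+(x,m)&\text{if }0<i<n.
\end{cases}
\]
In particular $(x,m)=0$ if $x$ is a unit. The differential is
\[
d(x,m)=\begin{cases}
(t_0x,m)-(s_0x,x^*m)&\text{if }n=1,\\
(t_{n-1}x,m)-(s_{n-1}x,m)&\text{if }n>1.
\end{cases}
\]
The \emph{polygraphic homology} is $\Hp_n(Y,M)=H_n(C(P,M))$, for $P\to Y$ a
polygraphic resolution. Its independence of $P$ will be proved, not assumed.

The \emph{abelianization} of $Y$ is $L(Y)=C(Y,\Z)$. Its \emph{augmentation}
$L(Y)\to\Z$ sends every object to $1$.
\end{paragr}

\begin{paragr}\label{par:EM}
Let $G$ be an abelian group. Let $K_0$ be the set $G$, and let $K_{n+1}$ have a
single object $\star$, with $K_{n+1}(\star,\star)=K_n$ and composition given by
addition. Thus $K_n$ is an $n$-category with one cell in each dimension below
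$n$; its $n$-cells are the elements of $G$, and all their compositions are the
sum. An $\infty$-functor $Y_{\leq n}\to K_n$ is the same thing as a homomorphism
$L_n(Y)\to G$. It extends to $Y$ if and only if this homomorphism vanishes on
boundaries.

If $P$ is a polygraph with basis $B$, the $\infty$-functors $P_{\leq n}\to K_n$
correspond to the maps $B_n\to G$. Hence $L_n(P)$ is the free abelian group on
$B_n$.
\end{paragr}

\section{Unfolding a polygraph over a category}\label{sec:unfold}

In this section $X$ is a small category and $M$ a weak local system on $X$.

\begin{paragr}\label{par:tensor}
For a functor $\Lambda:X\to\Ab$, the tensor product $M\otimes_X\Lambda$ is the
quotient of $\bigoplus_aM_a\otimes\Lambda(a)$ by the relations
$w^*m\otimes\lambda=m\otimes\Lambda(w)\lambda$, for $w$ an arrow of $X$. We call
$\Lambda$ \emph{free} if it is a direct sum of functors $\Z[X(v,-)]$. By the Yoneda
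lemma, free functors are projective and $M\otimes_X\Z[X(v,-)]=M_v$.

Put $\Z_a=\Z[X(-,a)]$. An element $m\in M_a$ is the same thing as a morphism
$\hat m:\Z_a\to M$. Let $T$ be a functor from weak local systems on $X$ to
complexes which preserves colimits. The classical Eilenberg--Watts argument gives
an isomorphism
\begin{equation}\label{eq:EW}
M\otimes_X\bigl(a\mapsto T(\Z_a)\bigr)\xrightarrow{\ \sim\ }T(M),
\qquad m\otimes\lambda\mapsto T(\hat m)(\lambda),
\end{equation}
natural in $M$ and in $T$. Indeed, both sides preserve colimits in $M$, the map is
invertible for each $\Z_a$, and every $M$ is the cokernel of a morphism between
direct sums of the $\Z_a$.
\end{paragr}

\begin{paragr}\label{par:unfold}
Let $p:Y\to X$ be an $\infty$-functor. For a cell $x$ of positive dimension, write
$\bar x$ for the arrow $p(t_1x)$. For an object $a$ of $X$, put
$Y/a=Y\times_XX/a$. Its $n$-cells are the pairs $(x,u)$, with $x$ an $n$-cell of
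$Y$ and $u:p(t_0x)\to a$. Sources, targets, units and composites are computed in
$Y$ and leave $u$ unchanged, with two exceptions:
\begin{equation}\label{eq:unfold}
s_0(x,u)=(s_0x,u\bar x),\qquad (x',u)*_0(x,u\bar x')=(x'*_0x,u).
\end{equation}
Comparing with paragraph~\ref{par:complex}, we see that $C(Y,\Z_a)$ and $L(Y/a)$
have the same generators, relations and differential. Let $\Lambda(Y)$ denote the
complex of functors $a\mapsto L(Y/a)$. The functor $C(Y,-)$ preserves colimits,
being defined by direct sums and cokernels. So \eqref{eq:EW} gives
\begin{equation}\label{eq:tensor}
C(Y,M)\simeq M\otimes_X\Lambda(Y).
\end{equation}
\end{paragr}

\begin{prop}\label{prop:free}
Let $P$ be a polygraph with basis $B$ and $p:P\to X$ an $\infty$-functor. Then
$P/a$ is a polygraph, with basis the cells $(b,u)$ such that $b\in B$.
\end{prop}

\begin{proof}
For an $\infty$-category $Z$, define an $\infty$-category $Z^a$ over $X$ as
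follows. An object is a pair $(v,z)$, with $v$ an object of $X$ and $z=(z_u)$ a
family of objects of $Z$ indexed by the arrows $u:v\to a$. We put
\[
Z^a\bigl((v,z),(v',z')\bigr)=\coprod_{w:v\to v'}\ \prod_{u:v'\to a}Z(z_{uw},z'_u),
\]
with the evidently associative and unital composition
\[
(w',\beta)*_0(w,\alpha)=\bigl(w'w,\ (\beta_u*_0\alpha_{uw'})_u\bigr).
\]
Let $Y$ be an $\infty$-category over $X$. An $\infty$-functor $f:Y\to Z^a$ over $X$
assigns to each $n$-cell $x$ a family of $n$-cells $f(x)_u$ of $Z$, indexed by the
arrows $u:p(t_0x)\to a$. By \eqref{eq:unfold}, the conditions on these families say
exactly that $(x,u)\mapsto f(x)_u$ is an $\infty$-functor. Thus $\infty$-functors
$Y\to Z^a$ over $X$ correspond, naturally in $Y$, to $\infty$-functors $Y/a\to Z$.

Now $(P/a)_{\leq n}=P_{\leq n}/a$. By the universal property of $P_{\leq n}$,
extending an $\infty$-functor $P_{\leq n-1}\to Z^a$ over $X$ to $P_{\leq n}$, still
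over $X$, amounts to choosing for each $b\in B_n$ an $n$-cell of $Z^a$ above $p(b)$
with prescribed boundary. (The resulting extension lies over $X$ by uniqueness.)
Such a cell is a choice, for each $u$, of an $n$-cell of $Z$ whose boundary is the
image of that of $(b,u)$. This is the required universal property of
$(P/a)_{\leq n}$.
\end{proof}

\begin{cor}\label{cor:free}
The functor $\Lambda_n(P)$ is free, equal to $\bigoplus_{b\in B_n}\Z[X(pt_0b,-)]$.
Consequently the natural map $\bigoplus_{b\in B_n}M_{pt_0b}\to C_n(P,M)$ is an
isomorphism.
\end{cor}

\begin{proof}
The first assertion follows from the proposition and paragraph~\ref{par:EM}. The
second then follows from \eqref{eq:tensor}.
\end{proof}

\section{An acyclicity criterion for polygraphs}\label{sec:acyclic}

\begin{paragr}
A \emph{module} over an $\infty$-category $Y$ is a family of $\infty$-categories
$F(a)$, indexed by the objects of $Y$, with an associative and unital action given
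by $\infty$-functors
\[
F(b)\times Y(a,b)\to F(a),\qquad(\eta,f)\mapsto\eta f.
\]
Examples are the constant module $e$ and the representable modules $Y(-,y)$. The
pairs $(Y,F)$ form a category $\Mod$. A morphism $(Y,F)\to(Y',F')$ consists of an
$\infty$-functor $\varphi:Y\to Y'$ and $\infty$-functors
$\theta:F(a)\to F'(\varphi a)$ such that $\theta(\eta f)=\theta(\eta)\varphi(f)$.
The category $\Mod$ has finite products, computed componentwise.

We denote the action and the $0$-composition of $Y$ by juxtaposition, and the
$0$-composition of $F(a)$ by $\circ$. Given objects $\xi$ of $F(a)$ and $\eta$ of
$F(b)$, we define a module over $Y(a,b)$ by
\[
F_{\xi,\eta}(f)=F(a)(\eta f,\xi).
\]
It is the restriction of the representable module $F(a)(-,\xi)$ along the
$\infty$-functor $f\mapsto\eta f$. So a cell $\gamma$ of $Y(a,b)(f',f)$ acts by
$\alpha\mapsto\alpha\circ\eta\gamma$.
\end{paragr}

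\begin{lemma}\label{lem:enriched}
The pairs $(a,\xi)$, with $a$ an object of $Y$ and $\xi$ an object of $F(a)$, are
the objects of a category $\Phi(Y,F)$ enriched in $\Mod$, in which the hom-object
from $(a,\xi)$ to $(b,\eta)$ is $(Y(a,b),F_{\xi,\eta})$. The construction $\Phi$ is
functorial and preserves finite products.
\end{lemma}

\begin{proof}
We define the composition
\[
(Y(b,c),F_{\eta,\zeta})\times(Y(a,b),F_{\xi,\eta})\to(Y(a,c),F_{\xi,\zeta})
\]
to be $(g,f)\mapsto gf$ on the base $\infty$-categories. On the modules, it is
\[
F(b)(\zeta g,\eta)\times F(a)(\eta f,\xi)\to F(a)(\zeta gf,\xi),
\qquad(\beta,\alpha)\mapsto\alpha\circ\beta f.
\]
We must check compatibility with the action of cells $\delta$ of $Y(b,c)(g',g)$ and
$\gamma$ of $Y(a,b)(f',f)$, that is,
\[
(\alpha\circ\eta\gamma)\circ(\beta\circ\zeta\delta)f'
=(\alpha\circ\beta f)\circ\zeta\delta\gamma.
\]
Both sides equal $\alpha\circ(\beta\circ\zeta\delta)\gamma$, because the action
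$F(b)\times Y(a,b)\to F(a)$ is an $\infty$-functor. Associativity is the identity
\[
(\alpha\circ\beta f)\circ\chi(gf)=\alpha\circ(\beta\circ\chi g)f,
\]
which holds since the action is associative and functorial. The unit of $(a,\xi)$
is given by $1_a$ and $1_\xi$. All these formulas are preserved by the morphisms of
$\Mod$ and are computed componentwise in a product.
\end{proof}

\begin{paragr}\label{par:int}
We define functors $I_n$ from $\Mod$ to $n$-categories, preserving finite products,
by induction on $n$. The set $I_0(Y,F)$ is the set of objects of $\Phi(Y,F)$. The
$(n+1)$-category $I_{n+1}(Y,F)$ is obtained by applying $I_n$ to the hom-objects
of $\Phi(Y,F)$. This gives a category enriched in $n$-categories since $I_n$
preserves finite products, and $I_{n+1}$ preserves them since $I_n$ and $\Phi$ do.
By induction, $I_n$ is the $n$-skeleton of $I_{n+1}$.

The union of the $I_n(Y,F)$ is therefore an $\infty$-category $\Int F$, functorial
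in $(Y,F)$, called the \emph{Grothendieck construction}. Its objects are the pairs
$(a,\xi)$, and
\begin{equation}\label{eq:int}
(\Int F)\bigl((a,\xi),(b,\eta)\bigr)=\Int F_{\xi,\eta}.
\end{equation}
For the constant module $e$, the same induction gives $\Int e=Y$. The morphism
$(Y,F)\to(Y,e)$ thus induces a natural projection $\pi:\Int F\to Y$. It sends
$(a,\xi)$ to $a$, and on \eqref{eq:int} it is the projection
$\Int F_{\xi,\eta}\to Y(a,b)$.
\end{paragr}

\begin{lemma}\label{lem:trivfib}
If all the $F(a)$ are contractible, then $\pi:\Int F\to Y$ is a trivial fibration.
\end{lemma}

\begin{proof}
We prove $(T_n)$ by induction on $n$, for all such pairs $(Y,F)$ at once. Condition
$(T_0)$ holds because no $F(a)$ is empty. The values of $F_{\xi,\eta}$ are
hom-$\infty$-categories of $F(a)$, hence contractible. So the projections
$\Int F_{\xi,\eta}\to Y(a,b)$ satisfy $(T_n)$, which means that $\pi$ satisfies
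$(T_{n+1})$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $G$ be an abelian group, $n\geq1$, and $W_n=\Int K_n(-,\star)$. There is a
homomorphism $h:L_{n-1}(W_n)\to G$ such that $\pi(w)=h(dw)$ for every $n$-cell $w$
of $W_n$.
\end{lemma}

\begin{proof}
Write $F=K_n(-,\star)$. If $n=1$, the objects of $W_1$ are the elements of $G$, and
$F_{\xi,\eta}(f)$ is $e$ or $\varnothing$ according as $\eta+f=\xi$ or not. So there
is exactly one $1$-cell from $\xi$ to $\eta$. If $n\geq2$, then $F(\star)=K_{n-1}$
has a single object $\star$, and $F_{\star,\star}=K_{n-1}(-,\star)$. So by
\eqref{eq:int}, $W_n$ has a single object, whose endomorphisms form $W_{n-1}$. By
induction, $W_n$ has a single cell in each dimension $k\leq n-2$, and exactly one
$n$-cell from any $(n-1)$-cell to any other.

Let $o$ be the unit of the single $(n-2)$-cell, or any object if $n=1$. For an
$(n-1)$-cell $v$, let $\rho_v$ be the $n$-cell $o\to v$. By uniqueness,
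\[
\rho_{v'*_iv}=\rho_{v'}*_i\rho_v\quad(i<n-1),\qquad
w*_{n-1}\rho_{s_{n-1}w}=\rho_{t_{n-1}w}.
\]
The first equality shows that $h(v)=\pi(\rho_v)$ defines a homomorphism on
$L_{n-1}(W_n)$. The second gives $\pi(w)=h(t_{n-1}w)-h(s_{n-1}w)$.
\end{proof}

\begin{thm}\label{thm:acyclic}
Let $P$ be a polygraph with an object $y$ such that $P(a,y)$ is contractible for
every object $a$. Then the augmentation $L(P)\to\Z$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Every object has a $1$-cell to $y$, so $H_0(L(P))=\Z$. Let $n\geq1$ and
$G=L_n(P)/dL_{n+1}(P)$. By paragraph~\ref{par:EM}, the quotient map $L_n(P)\to G$
defines an $\infty$-functor $\varphi:P\to K_n$, hence a morphism
\[
(P,P(-,y))\to(K_n,K_n(-,\star))
\]
of $\Mod$. By Lemma~\ref{lem:trivfib}, the projection $\Int P(-,y)\to P$ is a
trivial fibration. It has a section, since $P$ is a polygraph. The composite
\[
\psi:P\to\Int P(-,y)\to W_n
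\]
satisfies $\pi\psi=\varphi$, by naturality of $\pi$. Lemma~\ref{lem:W} now gives
$\varphi(z)=h(\psi(dz))$ for all $z\in L_n(P)$. So every $n$-cycle has zero image
in $G$, which says that it is a boundary.
\end{proof}

\section{The chain complex of a simplicial weak local system}\label{sec:simp}

\begin{paragr}
Let $S$ be a simplicial set. A weak local system on $S$ is a functor
$M:c_1(S)^\circ\to\Ab$, where $c_1(S)$ is the fundamental category. For $x\in S_n$,
write $x_i$ for its vertices and $x_{ij}$ for its edges. The groups $H_n(S,M)$ are
the homology groups of the complex $C_n(S,M)=\bigoplus_{x\in S_n}M_{x_n}$, with
\[
d(x,m)=\sum_{i<n}(-1)^i(d_ix,m)+(-1)^n(d_nx,x_{n-1,n}^*m).
\]
This complex is quasi-isomorphic to its quotient by the degenerate simplices, the
\emph{normalized} complex.
\end{paragr}

\begin{paragr}\label{par:orientals}
The orientals $\Or_n$ form a cosimplicial $\infty$-category. It defines the Street
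nerve $N$, which extends the usual nerve, and its left adjoint $c_\infty$, with
$c_\infty\Delta_n=\Or_n$ and $c_1(c_\infty S)=c_1(S)$. We use the standard
description of the orientals~\cite{Str,Ste}. The $\infty$-category $\Or_n$ is a
polygraph whose basis consists of cells $(j_0\dots j_k)$, one for each nondegenerate
simplex of $\Delta_n$, compatibly with the face maps. The $0$-target of
$(j_0\dots j_k)$ is $j_k$, and in $L(\Or_n)$ one has
\begin{equation}\label{eq:or}
d(0\dots n)=\sum_i(-1)^i(0\dots\widehat i\dots n).
\end{equation}

A simplex $x\in S_n$ defines an $\infty$-functor $\Or_n\to c_\infty S$. Let
$\langle x\rangle$ be the image of $(0\dots n)$. It has $0$-target $x_n$, and it is
a unit if $x$ is degenerate, since $\Or_{n-1}$ is an $(n-1)$-category.

Recall that $c_\infty S$ is a polygraph with basis the $\langle x\rangle$ for $x$
nondegenerate. Indeed, if this holds for simplicial sets of dimension less than
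$n$, then $c_\infty\partial\Delta_n\to(\Or_n)_{\leq n-1}$ is bijective on bases,
hence invertible. So $c_\infty$ turns the attachment of an $n$-simplex into the free
adjunction of an $n$-cell, and one concludes with the skeletal filtration of $S$.
\end{paragr}

\begin{prop}\label{prop:simp}
The formula $\kappa(x,m)=(\langle x\rangle,m)$ defines a morphism of complexes
$\kappa:C(S,M)\to C(c_\infty S,M)$, natural in $S$ and $M$. It identifies the target
with the normalized complex.
\end{prop}

\begin{proof}
As a graded map, $\kappa$ is natural in $S$ and $M$. Let $x\in S_n$ and
$m\in M_{x_n}$. View $x$ as a map $\Delta_n\to S$. The elements $x_{in}^*m$, for
$0\leq i\leq n$, define a morphism from the constant system $\Z$ on $\Delta_n$ to
the inverse image of $M$. The induced map $C(\Delta_n,\Z)\to C(S,M)$ sends the top
simplex to $(x,m)$. By naturality, it therefore suffices to check
$d\kappa=\kappa d$ on the top simplex of $\Delta_n$ with coefficients $\Z$, and this
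is \eqref{eq:or}. Degenerate simplices are sent to $0$, and the last assertion
follows from Corollary~\ref{cor:free}, applied with $X=c_1(S)$.
\end{proof}

\section{The polygraphic homology of a weak local system on a category}
\label{sec:main}

\begin{paragr}
Let $X$ be a small category and $p:P\to X$ a polygraphic resolution. Since
$c_\infty NX$ is a polygraph, the counit $c_\infty NX\to X$ lifts to an
$\infty$-functor $\ell:c_\infty NX\to P$. For a weak local system $M$ on $X$, put
$H_n(X,M)=H_n(NX,M)$ and consider the composite
\[
\gamma_M:C(NX,M)\xrightarrow{\ \kappa\ }C(c_\infty NX,M)
\xrightarrow{\ \ell\ }C(P,M).
\]
This is the \emph{comparison morphism} of \cite[\S6]{GM}, written at the level of
complexes. It is natural in $M$.
\end{paragr}

\begin{thm}\label{thm:main}
The complex $\Lambda(P)$ is a free resolution of the constant functor
$\Z:X\to\Ab$. For every weak local system $M$ on $X$, the morphism $\gamma_M$ is a
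homotopy equivalence. In particular, it induces isomorphisms
$H_n(X,M)\simeq\Hp_n(X,M)$ for all $n\geq0$.
\end{thm}

\begin{proof}
The functors $\Lambda_n(P)$ are free by Corollary~\ref{cor:free}. Let $a$ be an
object of $X$. Choose an object $\tilde a$ of $P$ above $a$, and put
$y=(\tilde a,1_a)$. For any object $(z,u)$ of $P/a$, the $\infty$-category
$(P/a)((z,u),y)$ is the fibre over $u$ of the trivial fibration
$P(z,\tilde a)\to X(pz,a)$, so it is contractible. As $P/a$ is a polygraph
(Proposition~\ref{prop:free}), Theorem~\ref{thm:acyclic} shows that $L(P/a)$ is a
resolution of $\Z$. This proves the first assertion.

Let $R$ be the bar complex, $R(a)=C(NX,\Z_a)=C(N(X/a),\Z)$. It is also a free
resolution of $\Z$, since $R_n=\bigoplus_{x\in(NX)_n}\Z[X(x_n,-)]$ and $X/a$ has a
terminal object. The morphisms $\gamma_{\Z_a}$ define a morphism
$\gamma:R\to\Lambda(P)$. It sends vertices to objects, so it is compatible with the
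augmentations. By the comparison theorem for projective resolutions
\cite[Theorem~2.2.6]{We}, $\gamma$ is a homotopy equivalence. Finally,
\eqref{eq:EW} identifies $\gamma_M$ with $M\otimes_X\gamma$, which is therefore a
homotopy equivalence too.
\end{proof}

\begin{rem}
The comparison theorem also shows that the homotopy class of $\gamma_M$ does not
depend on $\ell$, and that $C(P,M)$ does not depend on $P$, up to a canonical
homotopy class of homotopy equivalences. By \eqref{eq:tensor}, the complex $C(P,M)$
represents the derived tensor product of $M$ and $\Z$, so
$\Hp_n(X,M)\simeq\Tor^X_n(M,\Z)$. Since $M\otimes_X\Z=\varinjlim_{X^\circ}M$, this
derived tensor product is the homotopy colimit of $M$. We thus recover the form of
the theorem given in \cite[th\'eor\`eme~6.1]{GM}.
\end{rem}

\begin{rem}
In \cite[proposition~5.1 and lemme~6.5]{GM}, the invertibility of the maps $w^*$
serves to trivialize $M$ over the coslices of $X$. The proof above never restricts
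$M$, which explains why it applies to weak local systems.
\end{rem}

\section{Invariance under folk equivalences}\label{sec:folk}

\begin{paragr}
We use the following properties of the folk model structure~\cite{LMW}. Its trivial
fibrations are those of paragraph~\ref{par:pol}, and its cofibrant objects are the
polygraphs~\cite{Me08}. Every object is fibrant, so weak equivalences are stable
under base change along fibrations \cite[Corollary~13.1.3]{Hi}. Isofibrations of
categories are folk fibrations, and $c_1$ takes folk equivalences to equivalences
of categories \cite[\S6]{LMW}. We also use that $L$ is a left adjoint
\cite[\S4]{Gu21}.

The fundamental groupoid $\Pi_1(Y)$ is obtained by inverting all arrows of $c_1(Y)$.
An $\infty$-functor $Y'\to Y$ is a \emph{polygraphic equivalence} if it induces an
equivalence on $\Pi_1$ and isomorphisms $\Hp_n(Y',M)\to\Hp_n(Y,M)$ for all $n$ and
all local systems $M$ on $Y$.
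\end{paragr}

\begin{prop}\label{prop:folk}
Let $g:P'\to P$ be a folk equivalence between polygraphs and $M$ a weak local system
on $P$. Then $C(P',M)\to C(P,M)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Suppose first that $M=\Z$. By Ken Brown's lemma \cite[Lemma~1.1.12]{Ho}, we may
assume that $g$ is a trivial cofibration. As $P'$ is fibrant, $g$ has a retraction,
so $L(g)$ is injective. Let $Q=P\amalg_{P'}e$. Then $e\to Q$ is a trivial
cofibration. Hence $Q$ is a polygraph, and the fibration $Q\to e$ is trivial. By
Theorem~\ref{thm:acyclic}, the cokernel of $L(e)\to L(Q)$ is acyclic. This cokernel
is also that of $L(g)$, since $L$ preserves pushouts.

In general, put $X=c_1(P)$. The projection $X/a\to X$ is an isofibration, so
$P'/a\to P/a$ is a folk equivalence. Its source and target are polygraphs by
Proposition~\ref{prop:free}. By the first case, $\Lambda(P')\to\Lambda(P)$ is a
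quasi-isomorphism. Both are nonnegatively graded complexes of free functors, so it
is a homotopy equivalence. We conclude by \eqref{eq:tensor}.
\end{proof}

\begin{cor}\label{cor:others}
For every weak local system $M$ on an $\infty$-category $Y$, the groups
$\Hp_n(Y,M)$ are independent of the resolution, up to canonical isomorphism, and
Theorem~\ref{C} holds.
\end{cor}

\begin{proof}
By the proposition, the functor $C(-,M)$ on $\infty$-categories over $Y$ takes weak
equivalences between cofibrant objects to quasi-isomorphisms. It therefore has a
left derived functor with values in the derived category, computed on any
cofibrant replacement \cite[I.4, Proposition~1]{Qu}. This gives the independence
and the functoriality of $\Hp_n$, and shows that a folk equivalence $Y'\to Y$
induces isomorphisms on $\Hp_n(-,M)$. It also induces an equivalence on $c_1$, hence
on $\Pi_1$. This proves (a).

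The polygraph $c_\infty S$ is a resolution of itself, so the first assertion of (b)
is Proposition~\ref{prop:simp}. The second follows from Whitehead's theorem with
local coefficients \cite[Theorem~6.71]{DK}: a simplicial map is a weak equivalence
if and only if it induces an equivalence of fundamental groupoids and isomorphisms
in homology for every local system on its target.
\end{proof}

\end{document}
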